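\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}

\title{\scshape An infinite circuit-cocircuit intersection from linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bowler and Carmesin that a circuit and a cocircuit of a matroid can have infinitely many common elements. It uses only the matroid axioms and the extension of linearly independent sets to bases. In our example the circuit and the cocircuit are the same set, the set of monomials in $\Qbb[x]$.

The construction also shortens their proof that the dual of a thin sums matroid need not be a thin sums matroid.
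\end{abstract}

\section{Introduction}

Under the axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{axioms}, every infinite matroid has a dual, and both circuits and cocircuits may be infinite. Those authors raised the following problem.

\begin{que}[\cite{axioms}]
Must a circuit and a cocircuit of a matroid meet in a finite set?
\end{que}

Bowler and Carmesin \cite{BC} showed that the answer is no, and called the counterexamples \emph{wild}. We give a simpler proof of their theorem, in a slightly stronger form.

\begin{thm}\label{main}
Some matroid has a circuit $C$ and a cocircuit $D$ for which $C\cap D$ is infinite. The matroid can be chosen countable, and with $C=D$.
\end{thm}

The example is quickly described. Its elements are the monomials and the multiples of $x^2+1$ in $\Qbb[x]$. A set is independent if it is linearly independent and does not span $\Qbb[x]$. The monomials form a circuit because they are a basis of $\Qbb[x]$. They form a cocircuit because the remaining elements are a subspace of codimension~$2$.

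There are two proofs in \cite{BC}. Both start from the algebraic cycle matroid of an infinite graph, whose existence is taken from a theorem of Higgs \cite{Higgs}. The shorter proof applies an operation $M\mapsto M^+$, taken from work of Aigner-Horev, Carmesin and Fr\"ohlich on matroid union (see \cite{union,intersection}), which enlarges the bases by one element. It then works out the circuits of $M^+$ and of its dual, and finds a suitable pair in the graph. The longer proof rests on the union theorem for nearly finitary matroids. Further wild matroids have since been obtained by more elaborate means, such as gluing matroids along a ray \cite{BCP}, or constructing uniform matroids under Martin's Axiom \cite{BG}.

The closest earlier argument is the first proof in \cite{BC}, and we take an idea from it: truncation, the operation dual to $M\mapsto M^+$, turns bases into circuits. Our matroid is the truncation of a vector matroid, and its dual belongs to the class shown to be wild in \cite[Theorem 3.5]{BC}. The simplification comes from starting with a vector space and staying on that side of the duality. No matroid with infinite circuits is then needed as an input, the circuits of $M^+$ need not be described, and the axioms can be checked in a few lines by looking at codimension. We use no theorem on infinite graphs, matroid union or truncation.

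Bowler and Carmesin applied their example to thin sums matroids, which generalise representable matroids by allowing certain infinite linear combinations \cite{BD}. Our construction serves this purpose too.

\begin{thm}[\cite{BC}]\label{thin}
The class of thin sums matroids is not closed under duality.
\end{thm}

Section~\ref{prelim} fixes the definitions. Section~\ref{construction} contains the whole proof of Theorem~\ref{main}. Section~\ref{thinsums} is a supplement, in which we prove Theorem~\ref{thin}.

\section{Preliminaries}\label{prelim}

Following \cite{axioms}, a \emph{matroid} on a set $E$ is given by a collection $\Ical$ of subsets of $E$, called \emph{independent}, with these properties.
\begin{itemize}
\item[(I1)] The empty set is independent.
\item[(I2)] Subsets of independent sets are independent.
\item[(I3)] If $B$ is a maximal and $I$ a non-maximal member of $\Ical$, then $I\cup\{e\}\in\Ical$ for some $e\in B\setminus I$.
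\item[(IM)] If $I\in\Ical$ and $I\subseteq X\subseteq E$, then $I$ extends to a maximal independent subset of $X$.
\end{itemize}
The \emph{bases} are the maximal independent sets, and the \emph{circuits} are the minimal dependent sets. The bases of the \emph{dual} $M^*$ of a matroid $M$ are the complements of the bases of $M$. Thus a set is dependent in $M^*$ exactly when it meets every base of $M$. The minimal such sets are the \emph{cocircuits} of $M$.

For a subset $X$ of a vector space $V$, we write $\spn X$ for its linear span and put $\codim X=\dim (V/\spn X)$. The words `span' and `basis' always have their linear meaning, while `base' refers to a matroid. We need one standard fact.
\begin{itemize}
\item[(L)] Every linearly independent subset of $X$ extends, within $X$, to a basis of $\spn X$.
\end{itemize}
In our examples $V$ is countable, so such a basis can be chosen greedily.

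\section{The construction: the matroid $M(E)$}\label{construction}

\begin{dfn}
Let $E$ be a spanning subset of a nonzero vector space $V$. A subset of $E$ is \emph{independent in $M(E)$} if it is linearly independent and does not span $V$.
\end{dfn}

\begin{lem}\label{matroid}
$M(E)$ is a matroid. Its bases are the linearly independent subsets of $E$ of codimension $1$.
\end{lem}

\begin{proof}
(I1) and (I2) are clear. Let $I$ be independent. If $\codim I=1$, then every larger linearly independent set spans $V$, so $I$ is maximal. If $\codim I\geq2$, then $I\cup\{e\}$ is independent for every $e\in E\setminus\spn I$. Such an $e$ exists because $E$ spans $V$, so $I$ is not maximal. This identifies the bases. It also gives (I3), since a set $B$ of codimension $1$ cannot lie inside $\spn I$ when $\codim I\geq 2$.

For (IM), use (L) to extend $I$ to a basis $J\subseteq X$ of $\spn X$. If $J$ does not span $V$, it is a maximal independent subset of $X$. If $J$ spans $V$, then $J\neq I$. For any $e\in J\setminus I$, the set $J\setminus\{e\}$ then lies between $I$ and $X$ and has codimension $1$, so it is a maximal independent subset even of $E$.
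\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the $\Qbb$-vector space $V=\Qbb[x]$, let
\[
C=\{1,x,x^2,\ldots\}\qquad\text{and}\qquad W=(x^2+1)\,\Qbb[x].
\]
Then $C$ is a basis of $V$, and $W$ is a subspace of codimension $2$ disjoint from $C$. Consider the countable matroid $M(C\cup W)$.

The set $C$ spans $V$, while its proper subsets are linearly independent and do not span $V$. So $C$ is a circuit.

No base lies inside $W$, since $\codim W=2$. Hence $C$ meets every base. For each $c\in C$, the set $W\cup\{c\}$ has codimension $1$, so by (L) it includes a base, and this base avoids $C\setminus\{c\}$. So the infinite circuit $C$ is also a cocircuit.
\end{proof}

\section{Thin sums matroids are not closed under duality}\label{thinsums}

We begin with the definition, which comes from \cite{BD}.

\begin{dfn}
Let $f=(f_e\mid e\in E)$ be a family of functions from a set $A$ to a field $k$. A \emph{thin dependence} of $f$ is a map $\lambda\colon E\to k$ such that, for each $a\in A$, only finitely many of the terms $\lambda(e)f_e(a)$ are nonzero and their sum is $0$. A matroid on $E$ is a \emph{thin sums matroid} over $k$ if, for some such $f$, its dependent sets are exactly the sets that include the support of a nonzero thin dependence of $f$.
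\end{dfn}

Again let $V=\Qbb[x]$. For $n\geq0$ put $r_n=x^n$ and $p_n=r_0+\dots+r_n$, so that $p_0=r_0$. Each of $R=\{r_n\mid n\geq0\}$ and $P=\{p_n\mid n\geq0\}$ is a basis of $V$. Let $E=R\cup P$ and $N=M(E)$. Theorem~\ref{thin} follows from the two theorems below.

The matroid $N^*$ is essentially the ladder example of \cite[Section 5]{BC}. The weighted equation in the first proof and the use of three-element circuits in the second are taken from there. Working with linear functionals lets us avoid distinguishing between types of circuits.

\begin{thm}
$N^*$ is a thin sums matroid over $\Qbb$.
\end{thm}

\begin{proof}
Let $A$ be the following set of equations for a map $\lambda\colon E\to\Qbb$, and let $f_e(a)$ be the coefficient of $\lambda(e)$ in the equation $a$:
\begin{align}
\lambda(p_n)-\lambda(p_{n-1})-\lambda(r_n)&=0\qquad(n\geq1),\label{linear}\\
\sum_{n\geq0}(n+1)\lambda(r_n)&=0.\label{weight}
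\end{align}
The solutions of \eqref{linear} are the restrictions to $E$ of the linear functionals on $V$. Call a functional $\lambda$ \emph{finite} if it vanishes on all but finitely many $r_n$, and in that case write $\varphi(\lambda)$ for the left side of \eqref{weight}. The thin dependences of $f$ are then the finite functionals with $\varphi(\lambda)=0$.

Fix $X\subseteq E$. Let $U$ be the space of functionals vanishing on $E\setminus X$, and let $U_0$ be the subspace of finite ones. The set $X$ is dependent in $N^*$ exactly when $E\setminus X$ includes no base of $N$. By Lemma~\ref{matroid} and (L), this means that $\codim(E\setminus X)\geq2$, or equivalently that $\dim U\geq2$. So we must show that $\dim U\geq 2$ if and only if $\varphi$ is not injective on $U_0$.

Divide $\{0,1,2,\ldots\}$ into intervals by cutting just after each $n$ with $p_n\notin X$. A functional $\lambda$ lies in $U$ exactly when $\lambda(r_n)=0$ for all $r_n\notin X$ and the values $\lambda(r_n)$ sum to $0$ over each finite interval. Let $\delta_n$ be the functional giving the coefficient of $x^n$. Form a set $S$ by taking, for each $n$ with $r_n\in X$,
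\begin{itemize}
\item $\delta_n$, if the interval containing $n$ is infinite;
\item $\delta_n-\delta_m$, if that interval is finite, $m$ is its least member with $r_m\in X$, and $m\neq n$.
\end{itemize}
Then $S$ is a linearly independent subset of $U_0$. Every $\lambda\in U$ is a pointwise sum of multiples of the members of $S$, where the member chosen for $n$ has coefficient $\lambda(r_n)$.

If $|S|\geq2$, then $\dim U\geq\dim U_0\geq2$, so $\varphi$ is not injective on $U_0$. If $|S|\leq1$, then $U=U_0=\spn S$ has dimension at most $1$. In this case $\varphi$ is injective on $U_0$, since $\varphi(\delta_n)=n+1$ and $\varphi(\delta_n-\delta_m)=n-m$ are nonzero.
\end{proof}

\begin{thm}
There is no field over which $N$ is a thin sums matroid.
\end{thm}

\begin{proof}
Suppose that a family $f$ of functions $A\to k$ represents $N$. By minimality, every circuit of $N$ is the support of a thin dependence of $f$. The sets $\{p_{n-1},r_n,p_n\}$ with $n\geq1$ are circuits, and multiplying the $f_e$ by nonzero scalars does not change the matroid. Rescaling $f_{r_n}$ and $f_{p_n}$ for $n=1,2,\ldots$ in turn, we may therefore assume that
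\[
f_{r_n}=f_{p_n}-f_{p_{n-1}}\qquad(n\geq1).
\]

As a basis of $V$, the set $P$ is a circuit of $N$. Let $\mu$ be a thin dependence with support $P$, and fix $a\in A$. Then $f_{p_n}(a)=0$ for all large $n$. Hence also $f_{r_n}(a)=0$ for all large $n$, and telescoping gives $f_{p_n}(a)=-\sum_{m>n}f_{r_m}(a)$ for every $n\geq 0$. Exchanging two finite sums, we obtain
\[
\sum_{m\geq1}\bigl(\mu(p_0)+\dots+\mu(p_{m-1})\bigr)f_{r_m}(a)
=-\sum_{n\geq0}\mu(p_n)f_{p_n}(a)=0.
\]
The coefficients on the left do not depend on $a$, and the first of them is $\mu(p_0)\neq0$. So $R\setminus\{r_0\}$ is dependent. But by Lemma~\ref{matroid} it is a base of $N$, a contradiction.
\end{proof}

\end{document}
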